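\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rms}{rms}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\arraystretch}{1.25}

\title{The error term in counting elliptic curves with prescribed torsion}
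\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05; Secondary: 11P21, 11M26}

\begin{document}

\begin{abstract}
For each of Mazur's 15 groups $G$, the leading term in the number of elliptic curves over $\bQ$ of height at most $X$ with torsion subgroup $G$ is known. We find the lower order terms and determine the exact exponent, in mean square, of the remaining error. This is unconditional when $\#G\le 4$. For the other groups the lower bound is unconditional and the matching upper bound uses the Riemann hypothesis. That hypothesis is necessary if the bound is to hold for all normalizations of the height. We also improve the pointwise error term for every non-trivial $G$, reaching the optimal exponent for the cyclic groups of order 2, 3 and 4.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Mazur \cite{mazur}, the torsion subgroup of an elliptic curve over $\bQ$ is one of
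\begin{equation}\label{mazur}
\bZ/N\bZ\quad(N=1,\dots,10,12),\qquad \bZ/2\bZ\times\bZ/N\bZ\quad(N=2,4,6,8).
\end{equation}
Harron and Snowden \cite{hs} showed that a group $G$ in this list occurs for $\asymp X^{1/d(G)}$ curves of height at most $X$, and computed $d(G)$. Their estimate has since been sharpened to an asymptotic formula. In this paper we determine how accurate such a formula can be made.

\subsection{The main result}

Write an elliptic curve over $\bQ$ as $y^2=x^3+Ax+B$, where $A,B\in\bZ$ and no prime $p$ has $p^4\mid A$ and $p^6\mid B$. Its \emph{height} is $\max(|A|^3,B^2)$. Let $N_G(X)$ count the curves of height at most $X$ with torsion subgroup isomorphic to $G$. Cullinan, Kenney and Voight \cite[Cor.~1.3.6]{ckv}, working with the height $\max(4|A|^3,27B^2)$, proved a formula
\[
N_G(X)=c_GX^{1/d(G)}+O(X^{\omega_0(G)}),
\]
with $\omega_0(G)$ as in Table~\ref{t:main}. The cases $\#G\le3$ are already in \cite{hs}. The extension to number fields by Phillips \cite{phillips} gives the same exponents over $\bQ$.

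By a \emph{power sum} we mean a finite linear combination of real powers of the variable. Table~\ref{t:main} defines a power sum $P_G$ in terms of the leading constants $c_H$ of the various groups $H$. We put
\[
E_G(X)=N_G(X)-P_G(X).
\]
We measure the size of a function $f$ by
\[
\rms(f;X)=\Big(\frac1X\int_X^{2X}|f|^2\Big)^{1/2},\qquad
\ord(f)=\limsup_{X\to\infty}\frac{\log\rms(f;X)}{\log X}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a group in \eqref{mazur} and let $\omega(G)$ be as in Table~\ref{t:main}.
\begin{enumerate}
\item[(a)] Every power sum $p$ satisfies $\ord(N_G-p)\ge\omega(G)$.
\item[(b)] If $\#G\le4$, or if the Riemann hypothesis holds, then $\ord(E_G)=\omega(G)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Main terms and error exponents. Here $N$ stands for $\bZ/N\bZ$, $(2,N)$ stands for $\bZ/2\bZ\times\bZ/N\bZ$, and $c_*=1/(\sqrt3\,\zeta(2))$.}
\label{t:main}
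\begin{tabular}{|c|c|l|c|c|}
\hline
$G$ & $d(G)$ & $P_G(X)$ & $\omega_0(G)$ & $\omega(G)$\\
\hline\hline
1 & $6/5$ & $c_GX^{5/6}$ & $1/2$ & $1/2$\\
2 & 2 & $c_GX^{1/2}-3c_{(2,2)}X^{1/3}-c_{\bZ/4\bZ}X^{1/4}$ & $1/3$ & $1/6$\\
3 & 3 & $c_GX^{1/3}$ & $1/4$ & $1/6$\\
4 & 4 & $c_GX^{1/4}-(c_*+2c_{(2,4)})X^{1/6}$ & $1/6$ & $1/12$\\
$(2,2)$ & 3 & $c_GX^{1/3}-(c_*+c_{(2,4)})X^{1/6}$ & $1/6$ & $1/12$\\
\hline
5 & 6 & $c_GX^{1/6}-c_{\bZ/10\bZ}X^{1/18}$ & $1/12$ & $1/24$\\
6 & 6 & $c_GX^{1/6}-3c_{(2,6)}X^{1/12}$ & $1/12$ & $1/24$\\
$(2,4)$ & 6 & $c_GX^{1/6}$ & $1/12$ & $1/24$\\
7, $(2,6)$ & 12 & $c_GX^{1/12}$ & $1/24$ & $1/48$\\
8 & 12 & $c_GX^{1/12}-2c_{(2,8)}X^{1/24}$ & $1/24$ & $1/48$\\
9, 10 & 18 & $c_GX^{1/18}$ & $1/36$ & $1/72$\\
12 & 24 & $c_GX^{1/24}$ & $1/48$ & $1/64$\\
$(2,8)$ & 24 & $c_GX^{1/24}$ & $1/48$ & $1/96$\\
\hline
\end{tabular}
\end{table}

\subsection{Refined results}

For the small groups we have the following pointwise bounds. By Theorem~\ref{thm:main}(a), the exponents in the first sentence are optimal.

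\begin{theorem}\label{thm:small}
We have $E_G(X)\ll X^{1/6}$ for $G=\bZ/2\bZ$ and $G=\bZ/3\bZ$, and $E_G(X)\ll X^{1/12}\log X$ for $G=\bZ/4\bZ$. For $G=\bZ/2\bZ\times\bZ/2\bZ$ and $\alpha>1/4$, the bound $E_G(X)\ll X^{\alpha/3}$ is equivalent to
\[
\#\{(a,b)\in\bZ^2:a^2+ab+b^2\le x\}=2\pi x/\sqrt3+O(x^\alpha).
\]
In particular, $E_G(X)\ll X^{131/1248+\eps}$ for this group, by Huxley's theorem \cite{huxley}.
\end{theorem}

The closest earlier result is due to Pomerance and Schaefer \cite{ps}. In counting curves with a 4-isogeny, they used Huxley's theorem and found a secondary term coming in part from singular equations. Our constant $c_*$ arises in the same way.

For the remaining groups, let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.

\begin{theorem}\label{thm:large}
Suppose $\#G>4$. Put $R=X^{1/(2d(G))}$. Let $\beta=3/4$ if $G=\bZ/12\bZ$, and $\beta=1/2$ otherwise. Then
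\begin{enumerate}
\item[(a)] $E_G(X)\ll R\exp(-c\sqrt{\log R})$ for some $c>0$;
\item[(b)] $E_G(X)\ll R^{\max(\Theta,(1+\beta)/2)+\eps}$;
\item[(c)] $\beta\le 2d(G)\ord(E_G)\le\max(\Theta,\beta)$.
\end{enumerate}
The same holds for the height $\max(|A|^3,\lambda B^2)$, for any rational $\lambda>0$, with constants $c_H$ depending on $\lambda$.
\end{theorem}

The error term of \cite{ckv} is $O(R)$, and their height is a multiple of the one with $\lambda=27/4$. The recent preprint \cite{qrh} states that $\Theta\le7/8$. None of our proofs use it, but it would make the next statement unconditional.

\begin{corollary}
If $\Theta\le 7/8$, then $E_G(X)\ll X^{7/(16d(G))+\eps}$ whenever $\#G>4$.
\end{corollary}

The dependence on $\Theta$ cannot be removed.

\begin{theorem}\label{thm:converse}
Let $G=\bZ/2\bZ\times\bZ/4\bZ$, and let $E_{G,\lambda}$ be the error term for the height $\max(|A|^3,\lambda B^2)$. Then $\sup_\lambda\ord(E_{G,\lambda})=\Theta/12$, the supremum being over rational $\lambda>0$. Thus the Riemann hypothesis holds if and only if $\ord(E_{G,\lambda})=\omega(G)$ for all such $\lambda$.
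\end{theorem}

\subsection{Interpretation of $\omega(G)$}

When $\#G>4$, we are counting primitive lattice points in a plane region dilated by $R$. Square root cancellation along the boundary predicts an error of $R^{1/2}$, that is, $\omega(G)=1/(4d(G))$. Table~\ref{t:main} agrees with this for nine groups. For $\bZ/12\bZ$ the prediction is false, unconditionally. One cusp of $X_1(12)$ gives a boundary point whose tangent is rational and has contact of order four. Lattice points enter the region there in long rows, and this causes oscillations of size $R^{3/4}$.

\subsection{Overview of the proof}

Let $M_G(X)$ be the number of injections $G\to E(\bQ)$, summed over the curves $E$ of height at most $X$. If $s(G,H)$ is the number of subgroups of $H$ isomorphic to $G$, then
\begin{equation}\label{triangular}
M_G(X)=\#\Aut(G)\sum_H s(G,H)N_H(X).
\end{equation}
This system is triangular, so it is enough to study the $M_G$. The small groups are treated in \S\ref{s:small}, mostly by Euler--Maclaurin summation.

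The main work is for $\#G>4$. Primitive lattice points in smooth convex regions have been studied under the Riemann hypothesis by Huxley and Nowak \cite{hn}, Baker \cite{baker} and others; Baker's error term is $R^{10/13+\eps}$. Our regions may have corners and flexes. The importance of the slope at a flex is classical; see \cite{cdv,nowak2}.

In \S\ref{s:lattice} we use Roth's theorem to prove a Voronoi formula for our regions with a very small error. We then apply the formula alternately in its two directions to obtain a sharp spacing estimate. The idea of a bound that improves itself under duality comes from Robert and Sargos \cite{rs} and Huang \cite{huang}. In \S\ref{s:primitive} we pass to primitive points. We split the M\"obius sum as Montgomery and Vaughan do \cite{mv}, and treat the two parts by the method of \cite{rs} and by a variant of Ingham's zero density argument. In \S\ref{s:large} we study flexes with rational tangent by reducing the universal curves modulo 3 and 5.

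\subsection{Future directions}

One would like the pointwise bound $E_G(X)\ll X^{\omega(G)+\eps}$ for all $G$. We have it only for the cyclic groups of order at most 4. For $\bZ/2\bZ\times\bZ/2\bZ$ it is equivalent to the conjectured bound in the circle problem for the hexagonal lattice. For $\bZ/2\bZ\times\bZ/4\bZ$ and all $\lambda$ it implies the Riemann hypothesis.

\subsection{Notation}

We write $e(x)=\exp(2\pi ix)$ and $s=\sigma+it$. In a range of summation, $x\sim K$ means $K\le x<2K$. The symbol $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\eps$ and on the fixed data. We write $\bar B_1,\bar B_2$ for the periodic Bernoulli functions. We use standard facts on oscillatory integrals from \cite[Ch.~VIII]{stein}, and on $\zeta(s)$ and Dirichlet polynomials from \cite{titchmarsh}.

\section{Lattice points in algebraic regions}\label{s:lattice}

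Let $h\colon\bR^2\to\bR$ be even, Lipschitz, homogeneous of degree 1, and positive away from 0. Put $\Omega=\{h\le1\}$. We assume that $\partial\Omega$ is a finite union of arcs with algebraic endpoints. Each arc is to lie on a curve $F=c$, where $F\in\bQ[a,b]$ is a squarefree form of degree at least 2 and $c\ne0$ is algebraic. Such a curve is smooth, also at infinity, and transverse to the rays from the origin.

The \emph{order} $\kappa\ge2$ of a point on an arc is the order of contact with the tangent line. We fix $\beta\in\{1/2,3/4\}$ and assume:
\begin{equation}\label{type}
1-1/\kappa\le\beta\quad\text{at every point whose tangent has rational direction.}
\end{equation}
For $z\in\bR^2$ let $L(r)=L^z(r)$ be the number of $v\in\bZ^2+z$ with $h(v)\le r$.

\subsection{A Voronoi formula}

Subdivide the arcs symmetrically, at algebraic points, so that on each arc the tangent turns by less than $\pi/4$ and the curvature is non-zero except possibly at one endpoint. Then $\Omega$ is a finite union of double sectors $\Sigma$, each bounded by an arc, its negative, and two diameters.

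For each endpoint $x$ of each arc, take the unit vectors parallel to $x$ and to the tangent at $x$. Let $\cT$ be the resulting finite set. For $k\in\bZ^2\setminus\{0\}$ put $m(k)=\min_{\tau\in\cT}|k\cdot\tau|$. Call $k$ \emph{regular} if $m(k)>0$, and \emph{singular} otherwise. We have
\begin{equation}\label{roth}
\sum_{|k|\le K,\ k\text{ regular}}\frac1{m(k)}\ll K^{1+\eps}.
\end{equation}
Indeed, if $\tau$ has irrational slope, Roth's theorem shows that the numbers $k\cdot\tau$ with $|k|\le K$, including $0$, are $\gg K^{-1-\eps}$ apart. If $\tau$ has rational slope, they lie in a fixed discrete group and each occurs $O(K)$ times.

Fix $\Sigma$. If a regular $k$ is normal to the arc at a point $x$, where the absolute curvature is $\varkappa$, put
\[
\nu_k=|k\cdot x|\asymp|k|,\qquad \alpha_k=\pi^{-1}|k|^{-3/2}\varkappa^{-1/2}.
\]
For all other $k$, terms involving $\alpha_k$ are to be omitted.

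\begin{lemma}\label{lem:stat}
For regular $k$ and all $r>0$,
\[
r^2\,\widehat{1_\Sigma}(rk)=r^{1/2}\alpha_k\sin(2\pi\nu_kr\pm\pi/4)+O\Big(\frac1{|k|\,m(k)}\Big),
\]
where the sign depends only on $\Sigma$. Moreover $\sum_{|k|\sim K}\alpha_k\ll K^{1/2+\eps}$.
\end{lemma}

\begin{proof}
With $\mathbf n$ the outward normal, the divergence theorem gives
\begin{equation}\label{div}
\widehat{1_\Sigma}(\xi)=\frac1{2\pi i|\xi|^2}\int_{\partial\Sigma}(\xi\cdot\mathbf n)\,e(\xi\cdot x)\,|dx|.
\end{equation}
Put $\Lambda=r|k|$ and $\theta=m(k)/|k|$. We must evaluate $\int g\,e(\Lambda\phi)$ with error $O(1/(\Lambda\theta))$, where $\phi=k\cdot x/|k|$ and $g=k\cdot\mathbf n/|k|$. The diameters contribute only to this error.

Write an arc as a graph $x_0+y\tau+f(y)\tau^\perp$, $0\le y\le y_1$, over its tangent at an endpoint $x_0$ of maximal order $\kappa$. Then $|f''(y)|\asymp y^{\kappa-2}$. The function $\phi'(y)$ is monotonic and $|\phi'|\gg\theta$ at both ends. If it has no zero, the first derivative test suffices.

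Suppose $\phi'(y_0)=0$, and put $\eta=\frac12\min(y_0,y_1-y_0)$. We have $\varkappa\asymp y_0^{\kappa-2}$, $|\phi'(0)|\asymp y_0^{\kappa-1}$ and $|\phi'(y_1)|\ll y_1-y_0$. Hence $\varkappa\eta\gg\theta$. Insert a smooth cutoff which is supported in $|y-y_0|\le\eta$ and equals 1 on the middle half. On the complementary part $|\phi'|\gg\varkappa\eta$, and the first derivative test applies again. On the support, $|\phi''|\asymp\varkappa$ and $\phi^{(j)}\ll\varkappa\eta^{2-j}$. After rescaling by $\eta$ we have a uniformly non-degenerate stationary point with parameter $\Lambda'=\Lambda\varkappa\eta^2$. It gives
\[
g(y_0)(\Lambda\varkappa)^{-1/2}e(\Lambda\phi(y_0)\pm1/8)+O(\eta/\Lambda').
\]
This also holds, trivially, when $\Lambda'\le1$. Since $\eta/\Lambda'\ll1/(\Lambda\theta)$, adding the two arcs proves the formula.

Finally, $\varkappa\gg\theta$ gives $\alpha_k^2\ll|k|^{-2}/m(k)$. Now use \eqref{roth} and Cauchy--Schwarz.
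\end{proof}

Fix a smooth even $\psi\ge0$ on $\bR^2$ with integral 1 and $\hat\psi\ge0$. Take its support so small that $\hat\psi(\xi)\ge1/2$ for $|\xi|\le2$, and $|h(x+y)-h(x)|\le1$ for $y$ in the support. For $K\ge1$ put $\psi_K(x)=K^2\psi(Kx)$ and
\[
L_{\Sigma,K}(r)=\sum_{v\in\bZ^2+z}(1_{r\Sigma}*\psi_K)(v),\qquad L_K=\sum_\Sigma L_{\Sigma,K}.
\]
These functions are non-decreasing in $r$, and
\begin{equation}\label{sandwich}
L(r-1/K)\le L_K(r)\le L(r+1/K).
\end{equation}

\begin{proposition}\label{prop:voronoi}
Uniformly for $r>0$ and $K\ge1$,
\[
L_{\Sigma,K}(r)=\Area(\Sigma)r^2+r^{1/2}V(r)+W(r)+O(K^\eps),
\]
where
\[
V(r)=\sum_k\alpha_k\hat\psi(k/K)e(k\cdot z)\sin(2\pi\nu_kr\pm\pi/4)
\]
and $W$ is a sum of finitely many series
\[
C\,r^{\gamma}\sum_{n\ge1}n^{\gamma-2}\hat\psi(nk_0/K)e(nk_0\cdot z)\,e(nr\,k_0\cdot x).
\]
There is one series for each primitive singular $k_0$, each point $x$ of the two arcs at which $k_0$ is normal, and each $\gamma=1-j/\kappa$ with $1\le j<\kappa$, where $\kappa$ is the order of $x$. In particular $0<\gamma\le\beta$. The constants $C$ do not depend on $r$, $K$ or $z$. If $j=1$ and $k_0\cdot x>0$ then $\Re(iC)>0$.
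\end{proposition}

\begin{proof}
By Poisson summation, $L_{\Sigma,K}(r)=\sum_kr^2\,\widehat{1_\Sigma}(rk)\hat\psi(k/K)e(k\cdot z)$. The regular $k$ give $r^{1/2}V(r)+O(K^\eps)$, by Lemma~\ref{lem:stat} and \eqref{roth}.

The singular $k$ are the vectors $nk_0$, for finitely many $k_0$. Apply \eqref{div} with $\xi=\Lambda k_0$, where $\Lambda=nr$. A diameter orthogonal to $k_0$ contributes nothing, since its two halves have opposite normals. Any other diameter contributes $O(\Lambda^{-2})$. The arcs contribute
\[
\sum_x\sum_{1\le j<\kappa}C\Lambda^{-1-j/\kappa}e(\Lambda k_0\cdot x)+O(\Lambda^{-2}),
\]
by stationary phase with a fixed phase function; for $\Lambda\le1$ this is trivial. When $j=1$, the number $iC$ is a positive multiple of $(k_0\cdot\mathbf n)e(\pm1/(4\kappa))$, and $k_0\cdot\mathbf n$ has the sign of $k_0\cdot x$. The errors add up to $r^2\sum_nO((nr)^{-2})=O(1)$.
\end{proof}

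We record three consequences. First, $V\ll K^{1/2+\eps}$, so for $0<u\ll1/K$ we have
\begin{equation}\label{sqrt}
((r+u)^{1/2}-r^{1/2})\sup|V|\ll K^\eps.
\end{equation}
Second, the sums over $n$ in $W$ are periodic and $\gamma\le3/4$. For $N\ge1$ and $0<u\ll1$, Parseval's formula therefore gives
\begin{equation}\label{W}
\int_0^N|W(r+u)-W(r)|^2dr\ll N+N^{5/2}\sum_nn^{-5/2}\min(1,nu)^2\ll N+N^3u^2,
\end{equation}
because the last sum is $O(u^{3/2})$. Third, \eqref{sandwich} gives, for $r\ge2$,
\begin{equation}\label{pointwise}
L(r)-\Area(\Omega)r^2\ll r/K+r^\beta+K^\eps+r^{1/2}\sum_{\Sigma,\pm}|V(r\pm1/K)|.
\end{equation}
With $K=r^{1/4}$, the right side is $O(r^{3/4})$.

\subsection{The spacing estimate}

For finitely many reals $x_j$ with weights $w_j\ge0$, let $S(\delta)$ be the sum of $w_jw_l$ over the pairs with $|x_j-x_l|\le\delta$. We use the standard inequalities
\begin{equation}\label{spacing}
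S(C\delta)\ll CS(\delta)\quad(C\ge1),\qquad
\int_{-N}^N\Big|\sum_ja_je(x_jr)\Big|^2dr\ll NS(1/N)\quad(|a_j|\le w_j).
\end{equation}
The first follows by cutting $\bR$ into intervals of length $\delta$, and the second by using a Fej\'er majorant.

Let $P^z(N)$ be the number of pairs $v,v'\in\bZ^2+z$ with $h(v),h(v')\le N$ and $|h(v)-h(v')|\le1/N$. Let $Q_\Sigma(K)$ be the sum of $\alpha_k\alpha_{k'}$ over $|k|,|k'|\sim K$ with $|\nu_k-\nu_{k'}|\le1/K$.

\begin{proposition}\label{prop:spacing}
For $N,K\ge1$ we have $P^z(N)\ll N^{2+\eps}$ and $Q_\Sigma(K)\ll K^{-1+\eps}$.
\end{proposition}

\begin{proof}
Suppose that $P^0(N)\ll N^{2+\eta+\eps}$ for all $N$, where $0<\eta\le2$. This is trivial for $\eta=2$. We show that
\begin{equation}\label{boot}
Q_\Sigma(K)\ll K^{-1+\eta+\eps}\qquad\text{and}\qquad P^z(N)\ll N^{2+\eta/(1+\eta)+\eps}.
\end{equation}
The iterates of $\eta\mapsto\eta/(1+\eta)$ tend to 0, so this suffices.

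For the first bound take $z=0$ and $u=c/K$, with $c>0$ a small constant. Put $\Delta f(r)=2f(r)-f(r+u)-f(r-u)$. Then
\[
\Delta V(r)=\sum_k\alpha_k'\sin(2\pi\nu_kr\pm\pi/4),\qquad\alpha_k'=4\sin^2(\pi\nu_ku)\hat\psi(k/K)\alpha_k\ge0,
\]
and $\alpha_k'\gg\alpha_k$ for $|k|\sim K$. Expand $\int_0^K(1-r/K)(\Delta V)^2dr$. The frequencies $\nu_k-\nu_{k'}$ give values of the Fej\'er kernel. These are non-negative, and are $\gg K$ when $|\nu_k-\nu_{k'}|\le1/(2K)$. The frequencies $\nu_k+\nu_{k'}$ give in total $O((\sum\alpha_k'\nu_k^{-1/2})^2)=O(K^\eps)$. Hence
\[
KQ_\Sigma(K)\ll K^\eps+\int_0^K(\Delta V)^2dr.
\]
The range $r\le1/K$ contributes $O(K^\eps)$. For $r>1/K$, Proposition~\ref{prop:voronoi}, \eqref{sandwich} and \eqref{sqrt} give
\[
r^{1/2}|\Delta V(r)|\le L(r+2/K)-L(r-2/K)+|\Delta W(r)|+O(K^\eps).
\]
So the range $1/K<r\le1$ also contributes $O(K^\eps)$. By \eqref{W} and \eqref{spacing}, a range $N\le r\le 2N$ with $1\le N\le K$ contributes
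\[
\ll N^{-1}\big(K^{-1}P^0(4N)+NK^\eps\big)\ll K^{\eta+\eps}.
\]
This proves the first bound in \eqref{boot}.

Now let $z$ be arbitrary, $1\le K\le N$ and $u=4/K$. Consider a pair counted by $P^z(N)$ with $h(v),h(v')\ge3$. Both points are counted by
\[
L(r+3/K)-L(r+1/K)\le L_K(r+u)-L_K(r)
\]
for all $r$ in a subinterval of $(0,N)$ of length $1/K$. Using Proposition~\ref{prop:voronoi}, \eqref{sqrt} and \eqref{W}, we get
\[
K^{-1}P^z(N)\ll N^3K^{-2}+NK^\eps+N\sum_\Sigma\int_0^N|V(r+u)-V(r)|^2dr.
\]
By \eqref{spacing} and the first bound in \eqref{boot}, the terms of $V(r+u)-V(r)$ with $|k|\sim J$ have norm in $L^2[0,N]$
\[
\ll\min\big(J/K,(K/J)^{10}\big)\big((N+J)J^{-1+\eta+\eps}\big)^{1/2}.
\]
The sum over dyadic $J$ is $\ll(NK^{-1+\eta+\eps})^{1/2}$. Thus $P^z(N)\ll N^3/K+N^2K^{\eta+\eps}$, and we take $K=N^{1/(1+\eta)}$.
\end{proof}

\subsection{The oscillating terms}

From now on we consider a finite sum
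\begin{equation}\label{calN}
\cN(r)=\sum_iL^{z_i}(y_ir)=c_0r^2+E(r),
\end{equation}
where $z_i\in\bQ^2$, the $y_i>0$ are algebraic, and $c_0=\Area(\Omega)\sum y_i^2$.

\begin{corollary}\label{cor:blocks}
Let $N\ge1$, and let $\|\cdot\|$ be the root mean square over a range $r\asymp N$. On this range
\[
E(r)=f_0(r)+\sum_\gamma\sum_Jr^\gamma f_{\gamma,J}(r),\qquad\|f_0\|\ll N^\eps.
\]
Here $\gamma$ runs over a fixed finite subset of $(0,\beta]$ and $J$ over $1,2,4,\dots$. Each $f=f_{\gamma,J}$ is a sum $\sum a_\nu e(\nu r)$ over frequencies $|\nu|\asymp J$ taken from a fixed discrete set, and
\[
\sum|a_\nu|+J\|f\|+\|f'\|\ll N^\eps J^{1/2}(1+J/N)^{-1}.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:voronoi} with $K=N$ and split the sums dyadically. We have $\|L-L_N\|\ll N^\eps$, by \eqref{sandwich} and the bound for $P^z$. The pieces of $V$ are estimated by Lemma~\ref{lem:stat}, \eqref{spacing} and the bound for $Q_\Sigma$. The pieces of $W$ are estimated by Parseval's formula.
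\end{proof}

Let $w\ge0$ denote a non-zero smooth function with compact support in $(0,\infty)$.

\begin{lemma}\label{lem:freq}
Suppose that equality holds in \eqref{type} at some point. Suppose also that either all $z_i$ are zero or all the forms $F$ have degree at least 4. Then there is a $\nu>0$ such that, for all large $Y$,
\[
\Big|\int\cN(r)e(-\nu r)w(r/Y)\,dr\Big|\gg Y^{1+\beta}.
\]
\end{lemma}

\begin{proof}
Use Corollary~\ref{cor:blocks} with $N=Y$. The term $f_0$ contributes $O(Y^{1+\eps})$. By partial integration, so do $c_0r^2$ and the terms of frequency other than $\nu$. The integral is therefore $(C(\nu)\int r^\beta w(r)\,dr+o(1))Y^{1+\beta}$, where $C(\nu)$ is the sum of the coefficients of $r^\beta e(\nu r)$ with the factors $\hat\psi$ omitted.

By Proposition~\ref{prop:voronoi}, each of these coefficients is $e(k\cdot z_i)$ times a number with negative imaginary part. Here $k$ is normal to an arc at a point $x$ with $y_i\,k\cdot x=\nu$. Fix a frequency $\nu_0>0$ for which such a term exists. Then such a term exists for every multiple $n\nu_0$. If all $z_i$ vanish, then $C(\nu_0)\ne0$.

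Otherwise, consider all the terms with $\nu=n\nu_0$ for some $n\ge1$. The tangent line at $x$ is $\{\xi:(k/n)\cdot\xi=\nu_0/y_i\}$, and it is defined over a fixed number field. The dual of the curve $F=c$ is birational to it, so has genus at least 3. By Faltings's theorem, the vectors $k/n$ lie in a finite subset of $\bQ^2$. For $n$ sufficiently divisible, all the factors $e(k\cdot z_i)$ therefore equal 1, and $C(n\nu_0)\ne0$.
\end{proof}

\section{Primitive lattice points}\label{s:primitive}

Keep the notation \eqref{calN}, and assume that no $z_i$ lies in $\bZ^2$. Fix an integer $q\ge1$. Let $\mu_q$ be the M\"obius function restricted to integers prime to $q$, and let $\zeta_q(s)=\sum_{(d,q)=1}d^{-s}$. Put
\[
M(r)=\sum_d\mu_q(d)\cN(r/d)=\frac{c_0r^2}{\zeta_q(2)}+E^*(r),
\]
and assume that $M$ is non-decreasing.

\begin{proposition}\label{prop:upper}
For $R\ge2$ we have:
\begin{enumerate}
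\item[(a)] $E^*(R)\ll R\exp(-c\sqrt{\log R})$ for some $c>0$;
\item[(b)] $E^*(R)\ll R^{\max(\Theta,(1+\beta)/2)+\eps}$;
\item[(c)] $\ord(E^*)\le\max(\Theta,\beta)$.
\end{enumerate}
\end{proposition}

\subsection{The upper bounds}

We need two lemmas. Put $Z(s)=\int r^{-s}d\cN(r)$ for $\sigma>2$. For $T\ge1$, let $\|\cdot\|_p$ be the $L^p$ norm over $|t|\le T$ on a given vertical line.

\begin{lemma}\label{lem:Z}
The function $Z(s)-2c_0/(s-2)$ is holomorphic for $\sigma>0$, with polynomial growth in vertical strips. We have
\[
\|Z\|_2\ll T^{1/2+\eps}(1+T^{\beta+1/2-\sigma})\quad(\tfrac12\le\sigma\le\tfrac32),\qquad
\|Z\|_4\ll T^{\beta+1/4+\eps}\quad(\sigma=\tfrac12).
\]
\end{lemma}

\begin{proof}
Choose $w$ supported in $[1/2,2]$ with $\sum_{j\in\bZ}w(r/2^j)=1$. For $N=1,2,4,\dots$ put
\[
Z_N(s)=\int w(r/N)r^{-s}dE(r)=-\int E(r)\big(w(r/N)r^{-s}\big)'dr.
\]
Then $Z(s)-2c_0/(s-2)-\sum_NZ_N(s)$ extends to an entire function which is bounded in vertical strips.

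Let $|t|\le T$, and insert Corollary~\ref{cor:blocks} in the second integral. The term $f_0$ gives $O(TN^{-\sigma+\eps})$. By the first derivative test, a term $r^\gamma e(\nu r)$ with $|\nu|\asymp J$ gives $O(TN^{\gamma-1-\sigma}/J)$, unless $JN\asymp|t|$. In that case the second derivative test gives $O(TN^{\gamma-1/2-\sigma}J^{-1/2})$. The latter case arises for $O(1)$ values of $J$, and only if $N\le CT$ for a constant $C$. Hence
\begin{equation}\label{sup}
Z_N(s)\ll TN^{\beta-1/2-\sigma+\eps}\quad(N\le CT),\qquad Z_N(s)\ll TN^{-\sigma+\eps}\quad(N>CT).
\end{equation}
This gives the continuation and the polynomial growth.

We claim next that
\begin{equation}\label{L2}
\|Z_N\|_2\ll T^{1/2}N^{\beta+1/2-\sigma+\eps}.
\end{equation}
Suppose $N^2\le T$. Write $dE=d\cN-2c_0r\,dr$. The first part is a sum over lattice points, to which we apply \eqref{spacing} with frequencies $\log h(v)$. Since $N/T\le1/N$, Proposition~\ref{prop:spacing} bounds its norm by $O(T^{1/2}N^{1-\sigma+\eps})$. The second part has norm $O(N^{2-\sigma})$, by Plancherel's formula. Both bounds are acceptable.

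Suppose $N^2>T$. By Plancherel's formula, a summand $f$ of $E$ contributes $O(TN^{-\sigma}\|f\|)$ to $\|Z_N\|_2$. If $f$ is smooth, it also contributes $O(N^{1-\sigma}\|f'\|)$. Use the first bound for $f_0$, and the geometric mean of the two for each $r^\gamma f_{\gamma,J}$. This proves \eqref{L2}.

For $\sigma=1/2$ and $N\le CT$ we now have $\|Z_N\|_4^2\le\|Z_N\|_2\|Z_N\|_\infty\ll T^{2\beta+1/2+\eps}$. Both assertions follow on summing over $N$, using \eqref{sup} for $N>CT$.
\end{proof}

\begin{lemma}\label{lem:smalld}
We have $\sum_{d\le R^{1/2}}|E(R/d)|\ll R^{(1+\beta)/2+\eps}$.
\end{lemma}

\begin{proof}
Apply \eqref{pointwise} with $K=R^{1/4}$. The first three terms are acceptable, and the part of $V$ with $|k|>R^{1/4+\eps}$ is negligible. After absorbing $y_i$ into $R$, it is enough to show that $(R/D)^{1/2}S\ll R^{3/4+\eps}$, where
\[
S=\sum_{|k|\sim J}\alpha_k\Big|\sum_{d\sim D}u_d\,e(\nu_kR/d)\Big|,\qquad|u_d|\le1,\quad D\ll R^{1/2},\quad J\ll R^{1/4+\eps}.
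\]
If $D\le R^{1/4}$, the trivial bound $S\ll DJ^{1/2+\eps}$ suffices. Suppose $D>R^{1/4}$. By Cauchy--Schwarz,
\[
S^2\ll J^{1/2+\eps}\sum_{|k|\sim J}\sum_{d,d'\sim D}\alpha_ku_d\bar u_{d'}\,e\big(\nu_kR(1/d-1/d')\big).
\]
The double large sieve \cite[Lemma~2.4]{bi} states that, if $|x_j|\le U$ and $|x'_l|\le U'$, then
\[
\Big|\sum_{j,l}a_jb_le(x_jx'_l)\Big|^2\ll(1+UU')\sum_{|x_j-x_{j'}|\le1/U'}|a_ja_{j'}|\sum_{|x'_l-x'_{l'}|\le1/U}|b_lb_{l'}|.
\]
We take $U\asymp J$ and $U'=R/D\gg J$. The first spacing sum is $O(J^{-1+\eps})$, by Proposition~\ref{prop:spacing}. By \cite[Thm.~2]{rs}, the number of $d_1,\dots,d_4\sim D$ with $|d_1^{-1}+d_2^{-1}-d_3^{-1}-d_4^{-1}|\le\delta/D$ is $O(D^\eps(D^2+\delta D^4))$. With $\delta\asymp D/(JR)$ this bounds the second spacing sum. We obtain $S^4\ll R^\eps(JRD+D^4)$, and so
\[
(R/D)^2S^4\ll R^\eps(R^3J/D+R^2D^2)\ll R^{3+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
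(a) We have $E^*(R)=\sum_d\mu_q(d)E(R/d)$. Let $1\le U\le R^{1/2}$. Since $E(r)\ll r^{3/4}$, the terms with $d\le R/U$ give $O(RU^{-1/4})$. For $d>R/U$ write $E=\cN-c_0r^2$. Only $O(U^2)$ lattice points occur, and for each we sum $\mu_q(d)$ over an interval. By the prime number theorem these terms give $O(U^2R\exp(-c'\sqrt{\log R}))$, as does the tail of $c_0R^2\sum\mu_q(d)d^{-2}$. Take $U=\exp(\frac13c'\sqrt{\log R})$.

By (a), we may now assume $\Theta<1$. Littlewood's argument \cite[\S14.2]{titchmarsh} then gives $1/\zeta_q(s)\ll(1+|t|)^\eps$ in every closed half-plane contained in $\sigma>\Theta$.

(c) For $1<\sigma<2$ we have $\int_0^\infty E^*(r)r^{-s-1}dr=Z(s)/(s\zeta_q(s))$. Let $\sigma_0>\max(\Theta,\beta)$. By Lemma~\ref{lem:Z}, the right side is holomorphic for $\sigma_0\le\sigma\le3/2$, with uniformly bounded $L^2$ norms on vertical lines. The Paley--Wiener theorem gives $\int_0^\infty|E^*(r)|^2r^{-2\sigma_0-1}dr<\infty$. Hence $\ord(E^*)\le\sigma_0$.

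(b) Put $\theta=\max(\Theta,(1+\beta)/2)$, $Y=R^{1/2}$, $\delta=R^{-2}$ and $D_Y(s)=\sum_{d\le Y}\mu_q(d)d^{-s}$. Since $M$ is monotonic, it suffices to bound the average of $E^*(Re^u)$ over $0\le u\le\delta$. Lemma~\ref{lem:smalld} handles the terms with $d\le Y$.

For the others, put $\phi_1(s)=\exp(s^2)$, and $\phi_T(s)=\exp(s^2/T^2)-\exp(4s^2/T^2)$ for $T=2,4,\dots$. Then $\sum_T\phi_T=1$, and for $1/2\le\sigma\le3$,
\[
\cK_T(s):=\phi_T(s)R^s\,\frac{\exp(\delta s)-1}{\delta s^2}\ll\frac{R^\sigma}T\min(1,R^2/T)\exp(-|t|/T).
\]
Apply Mellin inversion to $\sum_{d>Y}\mu_q(d)\cN(r/d)$ on $\sigma=3$, and move past the pole at $s=2$. The average of $\sum_{d>Y}\mu_q(d)E(Re^u/d)$ is then $\sum_TI_T$, where
\[
I_T=\frac1{2\pi i}\int_{(3/2)}Z\cdot(1/\zeta_q-D_Y)\,\cK_T\,ds.
\]
In the estimates below, the exponential decay of $\cK_T$ absorbs the dyadic ranges of $|t|$ beyond $T$.

If $T>Y$, move to $\sigma=\beta+1/2+\eps>1$. There $\|Z\|_2\ll T^{1/2+\eps}$, and the mean value theorem gives $\|1/\zeta_q-D_Y\|_2\ll T^{1/2}Y^{1/2-\sigma}$. These $T$ contribute $O(R^{\sigma+\eps}Y^{1/2-\sigma})=O(R^{(1+\beta)/2+\eps})$ in total.

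If $T\le Y$, write
\[
1/\zeta_q-D_Y=(D_T-D_Y)+(1-\zeta_qD_T)/\zeta_q.
\]
On $\sigma=1/2$, the first part gives $O(R^{1/2+\eps}T^{\beta-1/2}Y^{1/2})=O(R^{(1+\beta)/2+\eps})$. For the second part, consider
\[
\mathcal I(\sigma)=R^{-\sigma}\int\Big|\frac{s-1}s\,Z\cdot(1-\zeta_qD_T)\,\cK_T\Big|\,dt.
\]
This is a logarithmically convex function of $\sigma\in[1/2,3/2]$.

On $\sigma=1/2$ we have $\|Z\|_4\ll T^{\beta+1/4+\eps}$, $\|\zeta_q\|_4\ll T^{1/4+\eps}$ and $\|D_T\|_2\ll T^{1/2+\eps}$. So $\mathcal I(1/2)\ll T^{\beta+\eps}$, by H\"older's inequality. On $\sigma=1+\eps$, the function $1-\zeta_qD_T$ is a Dirichlet series supported on $n>T$, with coefficients bounded by the divisor function. So $\|1-\zeta_qD_T\|_2\ll1$, and $\mathcal I(1+\eps)\ll T^{\beta-1+\eps}$. Between these lines, $\mathcal I(\sigma)\ll T^{1+\beta-2\sigma+\eps}$. Moving the second part to $\sigma=\theta+\eps<1$ shows that it contributes $O(R^{\theta+\eps})$.
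\end{proof}

\subsection{The lower bound}

The next lemma transfers oscillation from $\cN$ to $M$. It does not assume \eqref{calN}.

\begin{lemma}\label{lem:lower}
Let $M$ be non-decreasing and zero near $0$, and put $\cN(r)=\sum_{(d,q)=1}M(r/d)$. Suppose that for some $\nu>0$, $\gamma\ge1/2$ and integer $j\ge1$ we have
\begin{equation}\label{test}
\Big|\int\cN(r)e(-\nu r^j)w(r/Y)\,dr\Big|\gg Y^{1+\gamma}
\end{equation}
for all large $Y$. Then no power sum $p$ satisfies $\rms(M-p;U)\ll U^\gamma(\log U)^{-2}$ as $U\to\infty$.
\end{lemma}

\begin{proof}
Suppose $p$ does. Let $\chi$ be smooth, with $\chi(r)=0$ for $r\le1$ and $\chi(r)=1$ for $r\ge2$. Fix a large $U_0$. Write $M=\chi p+f_1+f_2$, where $f_1$ and $f_2$ are the restrictions of $M-\chi p$ to $r<U_0$ and $r\ge U_0$.

Only $O(Y)$ values of $d$ contribute to \eqref{test}. For each of them, partial integration shows that $\chi p$ and $f_1$ contribute $O_{U_0}(1)$. The contribution of $f_2$ is $\int f_2\Psi$, where
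\[
\Psi(x)=\sum_{(d,q)=1}d\,w(dx/Y)\,e(-\nu d^jx^j).
\]
Expand $|\Psi|^2$ against a smooth majorant of $[U,2U]$. Only $d,d'\asymp Y/U$ occur. After two partial integrations, such a pair gives $O(dd'U(1+|d-d'|)^{-2})$. Thus $\int_U^{2U}|\Psi|^2\ll Y^3/U^2$. Summing over dyadic $U$ with $U_0\le U\ll Y$, we get
\[
\int f_2\Psi\ll Y^{3/2}\sum_UU^{\gamma-1/2}(\log U)^{-2}\ll Y^{1+\gamma}/\log U_0,
\]
with a constant independent of $U_0$. For large $U_0$ this contradicts \eqref{test}.
\end{proof}

\section{The groups with $\#G>4$}\label{s:large}

\subsection{The universal curves}

For $\#G>4$, elliptic curves with an embedding of $G$ have a fine moduli space, which is open in $\bP^1$. Its degree over the $j$-line is $12\ell$, where $\ell=d(G)/6$; see \cite[\S3.2]{hs}. Table~\ref{t:models} gives the universal curves in the form
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,
\]
with unlisted coefficients equal to zero. They are the curves of \cite[Tab.~3]{kubert}, up to changes of variables and of the parameter $t$.

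\begin{table}[ht]
\caption{The universal curves.}
\label{t:models}
\begin{tabular}{|c|c|l|}
\hline
$G$&$\ell$&coefficients\\
\hline\hline
5&1&$a_1=1-t,\quad a_2=a_3=-t$\\
6&1&$a_1=t,\quad a_3=t+2$\\
7&2&$a_1=1+t-t^2,\quad a_2=a_3=t^2-t^3$\\
8&2&$a_1=-2t^2+4t-1,\quad a_2=-t^2(t-1)(2t-1),\quad a_3=ta_2$\\
9&3&$a_1=t^3-3t^2+1,\quad a_3=t^3(t-1)^3$\\
10&3&$a_1=2t^3-2t^2-2t+1,\quad a_2=-t^3(t-1)(2t-1),\quad a_3=(t^2-3t+1)a_2$\\
12&4&$a_1=t^4-6t^2-3,\quad a_3=-(t^2-1)^4(t^2+1)$\\
$(2,4)$&1&$a_2=t^2+1,\quad a_4=t^2$\\
$(2,6)$&2&$a_1=t^2+3,\quad a_3=(t^2-1)^2$\\
$(2,8)$&4&$a_2=(t^2-1)^4+16t^4,\quad a_4=16t^4(t^2-1)^4$\\
\hline
\end{tabular}
\end{table}

Put $t=a/b$, and homogenize $a_i$ to a form of degree $i\ell$ in $\bZ[a,b]$. As usual, let $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$, $b_6=a_3^2$ and
\[
c_4=b_2^2-24b_4,\qquad -c_6=b_2^3-36b_2b_4+216b_6.
\]
The forms $c_4$ and $c_6$ are coprime \cite[\S3.2]{hs}. They are squarefree, because the map to the $j$-line has ramification index exactly 3 above $0$ and exactly 2 above $1728$.

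\subsection{Flexes with rational tangent}

Suppose a point $x$ of the curve $F=c$ has tangent direction $v$ and order $\kappa$. Then $F(x+yv)-c$ vanishes to order $\kappa$ at $y=0$. So $x$ is a root of multiplicity $\kappa-1$ of the directional derivative $\partial_vF$.

\begin{proposition}\label{prop:flex}
Let $F$ be $c_4$ or $c_6$, and let $v\in\bZ^2$ be primitive. If $G\ne\bZ/12\bZ$, the form $\partial_vF$ is squarefree. If $G=\bZ/12\bZ$, its roots have multiplicity at most 3, and for $v=(0,1)$ the root $(1:0)$ has multiplicity exactly 3.
\end{proposition}

\begin{proof}
The reduction of $\partial_vF$ modulo $p$ depends, up to a scalar, only on the image of $v$ in $\bP^1(\bF_p)$. This reduces the claim to finitely many applications of Euclid's algorithm.

\emph{The groups $5$, $8$, $10$, $(2,4)$, $(2,8)$.} Modulo 3, the form $b_2$ is as follows.
\[
\begin{array}{c|l}
5,\ (2,4)&t^2+1\\
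8&-t^4-t^3+t^2+t+1\\
10&t^6-t^5-t^4-t^3-t+1\\
(2,8)&t^8-t^6+t^4-t^2+1
\end{array}
\]
In each case one checks that, modulo 3, the form $b_2$ is prime to $b_4$, and $b_2\,\partial_vb_2$ is non-zero and squarefree for all four $v\in\bP^1(\bF_3)$. As $\partial_vc_4\equiv2b_2\,\partial_vb_2\pmod 3$, this settles $c_4$. Next,
\[
-\tfrac13\partial_vc_6=b_2^2\,\partial_vb_2-12(b_4\,\partial_vb_2+b_2\,\partial_vb_4)+72\,\partial_vb_6.
\]
Suppose this is divisible by $g^2$, with $g$ a primitive non-constant form. Let $\pi$ lift an irreducible factor of $g$ modulo 3. Then $\pi$ divides $b_2$ modulo 3. Localize $\bZ[a,b]$ at $\mathfrak m=(3,\pi)$. The displayed form lies in $\mathfrak m^2$, and it is congruent to $-12b_4\,\partial_vb_2$ modulo $\mathfrak m^2$. This is impossible, since $b_4\,\partial_vb_2$ is a unit and $3\notin\mathfrak m^2$.

\emph{The groups $6$, $7$, $9$, $12$, $(2,6)$.} Here are the coefficients modulo 5, in descending order.
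\[
\begin{array}{c|c|l|l}
G&\text{variable}&c_4&-c_6\\ \hline
6&t&10120&1043144\\
7&t&132400141&1221043344011\\
9&t&1342404423301&1200203003400422201\\
(2,6)&t^2&13034&1241413\\
12&t^2&103000304&1024423022013
\end{array}
\]
For the groups $7$ and $9$, the symmetry $(a,b)\mapsto(b,b-a)$ reduces the six directions in $\bP^1(\bF_5)$ to $(1,0)$ and $(-1,1)$. For $(2,6)$, permuting the points of order 2 reduces them to $(1,0)$ and $(0,1)$. All the forms $\partial_vF$ are non-zero modulo 5.

For the first four groups, Euclid's algorithm shows that these forms are squarefree modulo 5, with two exceptions. Both exceptions have $F=c_6$. For the group 6 and $v=(0,1)$, the form has the factor $(a-2b)^3$. For the group 9 and $v=(-1,1)$, it has the factor $(a-3b)^3$. In both cases the cofactor is squarefree and prime to this factor. A repeated factor over $\bQ$ would therefore be linear, and would give a rational root of the Hessian $F_{aa}F_{bb}-F_{ab}^2$. But this Hessian has no root in $\bP^1(\bF_7)$ for the group 6, and none in $\bP^1(\bF_{11})$ for the group 9.

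For the group 12, one finds that none of the twelve forms $\partial_vF$ has a root of multiplicity greater than 3 modulo 5. Finally, over $\bZ$,
\[
c_4=a^{16}-12a^{12}b^4+\cdots,\qquad-c_6=a^{24}-18a^{20}b^4+\cdots,
\]
where the omitted terms are divisible by $b^6$. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:large} and~\ref{thm:main} for $\#G>4$}

Put $A=-27c_4$, $B=-54c_6$ and
\[
h=h_\lambda=\max(|A|^3,\lambda B^2)^{1/(12\ell)}.
\]
By Proposition~\ref{prop:flex}, the region $\{h\le1\}$ satisfies the assumptions of \S\ref{s:lattice} and of Lemma~\ref{lem:freq}, with $\beta$ as in Theorem~\ref{thm:large}.

Let $q_0$ be the resultant of $A$ and $B$, and let $q=q_0^2>1$. For $v=(a,b)$ with $\gcd(a,b,q)=1$, let $u(v)$ be the largest integer $u$ with $u^4\mid\gcd(A(v),q_0)$ and $u^6\mid B(v)$. It depends only on $v$ modulo $q$, and $u(dv)=u(v)$ when $(d,q)=1$. If $v$ is primitive, then $\gcd(A(v),B(v))$ divides $q_0$. So the curve attached to $v$ has height $h(v)^{12\ell}/u(v)^{12}$.

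Let $\cN(r)$ count the $v$ with $\gcd(a,b,q)=1$ and $h(v)\le u(v)^{1/\ell}r$, and let $M(r)$ count the primitive ones. Splitting into classes modulo $q$ shows that $\cN$ has the form \eqref{calN}, with no $z_i$ in $\bZ^2$. Also $\cN(r)=\sum_{(d,q)=1}M(r/d)$.

A non-cuspidal point of $\bP^1(\bQ)$ corresponds to two primitive vectors $\pm v$. It also corresponds to a curve with two injections $\pm\iota$ of $G$. Hence
\[
M_G(X)=M(R)+O(1),\qquad R=X^{1/(12\ell)}.
\]
Proposition~\ref{prop:upper} therefore applies to $M_G$.

If $H$ properly contains $G$, then $d(H)\ge2d(G)$. So $M_H(X)$ is a multiple of $X^{1/d(H)}$ plus $O(R^{1/2}\exp(-c\sqrt{\log R}))$. Solving \eqref{triangular}, and dropping terms that are $O(R^{1/2})$, gives the power sums $P_G$ and all the upper bounds.

Finally, suppose $\ord(N_G-p)<\omega(G)=\beta/(12\ell)$ for a power sum $p$. By \eqref{triangular} and the previous paragraph, $M(r)$ differs from a power sum by a function of root mean square $O(r^\beta(\log r)^{-2})$. This contradicts Lemmas~\ref{lem:freq} and~\ref{lem:lower}.\qed

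\subsection{Proof of Theorem~\ref{thm:converse}}

Let $G=\bZ/2\bZ\times\bZ/4\bZ$, and let $\rho$ be a zero of $\zeta$ with $\Re\rho>1/2$. By Theorem~\ref{thm:large}(c), it suffices to find $\lambda$ with $12\ord(E_{G,\lambda})\ge\Re\rho$.

The roots of $x^3+Ax+B$ are $12(a^2+b^2)$, $12(a^2-2b^2)$ and $12(b^2-2a^2)$. For primitive $v$ their greatest common divisor is 12, so $u(v)=2$. Thus $\int r^{-s}dM(r)=2^sZ_\lambda(s)/\zeta(s)$, where
\[
Z_\lambda(s)=\sum_{v\in\bZ^2\setminus\{0\}}h_\lambda(v)^{-s}.
\]
This continues to $\sigma>0$, by Lemma~\ref{lem:Z}. If $12\ord(E_{G,\lambda})<\Re\rho$, then the Mellin transform of $E^*$ is holomorphic at $\rho$, so $Z_\lambda(\rho)=0$. It is therefore enough to find $\lambda$ with $Z_\lambda(\rho)\ne Z_1(\rho)$.

We have $27B^2=4|A|^3(1-\eta)$, where
\[
\eta(a,b)=\frac{27a^4b^4(a^2-b^2)^2}{4(a^4-a^2b^2+b^4)^3}\in[0,1].
\]
Take $\lambda=27/(4(1-\delta))$, with $\delta>0$ small and rational. Then
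\[
Z_\lambda(s)-Z_1(s)=\sum_{\eta(v)<\delta}|A(v)|^{-s/4}\Big(\Big(\frac{1-\eta(v)}{1-\delta}\Big)^{-s/12}-1\Big).
\]
The sum is over four narrow cones, one around each zero of $\eta$. The zeros $(\pm1:1)$ have multiplicity $n=2$, and the other two have multiplicity $n=4$.

Fix one cone, and change the basis of $\bZ^2$ so that its zero is $(1:0)$. Let $f(x)$ be the summand at $(x,1)$, extended by zero outside the cone. Then $f$ is continuous, and for $b\ge1$ and $\sigma>2$,
\[
\sum_af(a/b)=b\int f-\frac1{2b}\int\bar B_2(bx)\,df'(x).
\]
The terms with $b=0$ give $\zeta(s)$ times an entire function. The others give
\begin{equation}\label{cone}
2\zeta(s-1)\int f-\sum_{b\ge1}b^{-s-1}\int\bar B_2(bx)\,df'(x).
\end{equation}

Write $\eta(x,1)=\delta(x_0/x)^n+O(|x|^{-n-1})$, where $x_0\asymp\delta^{-1/n}$. The support of $f$ consists of two half-lines with endpoints $\pm x_0(1+o(1))$ as $\delta\to0$. On them,
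\[
f(x)=C\delta|x|^{-s}\big(1-(x_0/x)^n+o(1)\big),\qquad C=-\tfrac s{12}|A(1,0)|^{-s/4}.
\]
Here the $o(1)$ is a holomorphic function of $x_0/x$ which tends to zero uniformly in the disc of radius 2. It follows that the series in \eqref{cone} is holomorphic for $\sigma>0$, and is $O(\delta)$ at $s=\rho$. Termwise integration continues $\int f$ to $\sigma>0$, $s\ne1$, and gives
\[
\int f=2C\delta x_0^{1-s}\Big(\frac1{s-1}-\frac1{s+n-1}+o(1)\Big).
\]

Now $\zeta(\rho)=0$ and $\zeta(\rho-1)\ne0$. So the cone contributes a quantity of absolute value $\asymp\delta^{1-(1-\Re\rho)/n}$ at $s=\rho$. The two cones with $n=2$ dominate, and their contributions are equal by the symmetry $a\mapsto-a$. Hence $Z_\lambda(\rho)\ne Z_1(\rho)$ for small $\delta$.\qed

\section{The groups with $\#G\le4$}\label{s:small}

Put $r=X^{1/12}$ and $M(r)=M_G(X)$. Let $\cN(r)$ be the analogous count over all non-singular equations $y^2=x^3+Ax+B$ with integers $|A|\le r^4$ and $|B|\le r^6$, minimal or not. Then
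\begin{equation}\label{mobius}
\cN(r)=\sum_{d\le r}M(r/d),\qquad M(r)=\sum_{d\le r}\mu(d)\cN(r/d).
\end{equation}
For each $G$ we prove the upper bound, and we verify \eqref{test} with $q=1$ and $\gamma=12\omega(G)$.

For the trivial group,
\[
\cN(r)=(2\lfloor r^4\rfloor+1)(2\lfloor r^6\rfloor+1)+O(r^2)=4r^{10}-4r^6\bar B_1(r^4)+O(r^4).
\]
This gives the known bound $E_G\ll X^{1/2}$. It also gives \eqref{test} with $(\nu,j,\gamma)=(1,4,6)$.

\subsection{The cyclic groups of order 2, 3 and 4}

Integral equations with a rational point $P$ of order $N$ correspond bijectively to the $(a,b)\in\bZ^2$ with non-zero discriminant, as follows.
\[
\begin{array}{c|c|c|c|c}
N&A&B&P&(i,m)\\ \hline
2&b&-a^3-ab&(a,0)&(2,4)\\
3&6ab+27a^4&b^2-27a^6&(3a^2,9a^3+b)&(1,3)\\
4&a^4-3b^2&(a^2+2b)(2a^4+4a^2b+b^2)&(a^2+b,2a^3+3ab)&(1,2)
\end{array}
\]
The first two rows are as in \cite[\S5]{hs}. For $N=3,4$, the square of the tangent slope at $P$ is $2x(P)+x(2P)$, which is an integer by the Nagell--Lutz theorem. So the slope is $3a$ or $a$ respectively, with $a\in\bZ$. The formulas follow by intersecting the tangent with the curve. The forms $A$ and $B$ have weights 4 and 6 when $a$ and $b$ have weights $i$ and $m$.

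Up to constants, the discriminants are
\[
(b+3a^2)^2(4b+3a^2),\qquad(b+9a^3)^3(b+5a^3),\qquad a^2(2a^2+3b)^4(7a^2+12b).
\]
Let $S(r)$ be the number of singular $(a,b)$ with $|A|\le r^4$ and $|B|\le r^6$. For suitable constants $C$, it is respectively
\[
Cr^2+O(1),\qquad O(r),\qquad 2r^2/\sqrt3+Cr+O(1).
\]

Let $\Omega=\{|A|\le1,\ |B|\le1\}\subset\bR^2$, and let $g(x)$ be the length of the slice $a=x$ of $\Omega$. The function $g$ is even and compactly supported.

\begin{lemma}\label{lem:slice}
The function $g$ is continuous and piecewise analytic, up to the endpoints of the pieces. Its derivative jumps at the right endpoint of its support.
\end{lemma}

\begin{proof}
For the first claim, it suffices to show that no boundary arc has a vertical tangent. That is, on $\Omega$ we need $\partial A/\partial b\ne0$ where $|A|=1$, and $\partial B/\partial b\ne0$ where $|B|=1$. This is clear for $N=2$.

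For $N=3$, the first derivative vanishes only where $A=0$. The second vanishes only where $b=0$, and there $A^3=27B^2$.

For $N=4$, the first derivative vanishes only where $b=0$, and there $B^2=4A^3$. The second vanishes only where $6b=(-9\pm\sqrt{33})a^2$. There $(A/a^4,B/a^6)$ is approximately $(0.117,-0.011)$ or $(-17.1,7.0)$, so $|A|^3>B^2$.

A rightmost point of $\Omega$ must therefore have $|A|=|B|=1$, and so has non-zero discriminant. The Jacobian of $(A,B)$ is a constant multiple of $b+3a^2$, $(b+9a^3)^2$ or $a(2a^2+3b)^3$, so it does not vanish there. Thus the two arcs meet transversally, which gives the second claim.
\end{proof}

Let $J_x$ be the jump of $g'$ at $x$, and put $\Phi(y)=-\frac12\sum_xJ_x\bar B_2(xy)$. By Euler--Maclaurin summation,
\[
\sum_ag(a/y)=\Area(\Omega)y+\Phi(y)/y+O(y^{-2}).
\]
An interval $[b_-,b_+]$ contains $b_+-b_--\bar B_1(b_+)-\bar B_1(-b_-)$ integers. Counting slice by slice, we obtain
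\begin{equation}\label{slices}
\cN(r)=\Area(\Omega)r^{i+m}+r^{m-i}\Phi(r^i)-\sum\bar B_1(\pm b_\pm)-S(r)+O(r^{m-2i}).
\end{equation}
The sum is over the $O(r^i)$ endpoints of the intervals that make up the slices with $a\in\bZ$.

By \eqref{mobius}, for $N=2,3,4$ the function $M(r)$ is respectively
\[
\frac{\Area(\Omega)}{\zeta(6)}r^6+O(r^2),\qquad\frac{\Area(\Omega)}{\zeta(4)}r^4+O(r^2),\qquad\frac{\Area(\Omega)}{\zeta(3)}r^3-2c_*r^2+O(r\log r).
\]

We now verify \eqref{test}. Let $N$ be 3 or 4, and let $\nu$ be the least $x>0$ with $J_x\ne0$. It exists by Lemma~\ref{lem:slice}. Since $J_{-x}=J_x$, the coefficient of $e(\nu y)$ in the absolutely convergent Fourier expansion of $\Phi$ is $-J_\nu/(2\pi^2)\ne0$. With $j=1$, the second term of \eqref{slices} therefore contributes $\asymp Y^m$. Powers of $r$ contribute $O(1)$. This settles $N=3$, with $\gamma=2$.

For $N=4$ we must also treat the sum in \eqref{slices}. Fix $a$. The range $r\asymp Y$ splits into $O(1)$ intervals, on each of which an endpoint $b(r)$ satisfies one of the equations $A=\pm r^4$, $B=\pm r^6$. By the proof of Lemma~\ref{lem:slice}, $|b'(r)|\asymp Y$ and $b''(r)\ll1$. As $\bar B_1$ has a bounded primitive, partial integration bounds the contribution of this $a$ by $O(1)$. The total is $O(Y)$, so \eqref{test} holds with $\gamma=1$.

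For $N=2$ take $\nu=1$ and $j=4$. The terms $r^2\Phi(r^2)$ and $S(r)$ contribute $O(Y)$, by partial integration. The endpoints $b=\pm r^4$ give $(Cr^2+O(1))\bar B_1(r^4)$ with $C>0$, and this contributes $\asymp Y^3$. The other endpoints give terms $\bar B_1(\pm r^6/a)$ with $0<|a|\ll Y^2$. Expand each in its Fourier series and substitute $y=r^4$. The phases $ny^{3/2}/a-y$ have second derivative $\gg|n|Y^{-4}$ in absolute value, so each $a$ contributes $O(1/Y)$. Thus \eqref{test} holds with $\gamma=2$.

\subsection{The group $\bZ/2\bZ\times\bZ/2\bZ$}

An integral equation with an injection of $G$ is given by the ordered integer roots $a$, $b$, $-a-b$ of its cubic. We have $A=-(a^2+ab+b^2)$ and $27B^2\le4|A|^3$, so the height condition is $a^2+ab+b^2\le r^4$. The singular pairs lie on three lines, each containing $2r^2/\sqrt3+O(1)$ of these points. Let $\Delta(x)$ be the error term in the circle problem of Theorem~\ref{thm:small}. Then
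\[
\cN(r)=2\pi r^4/\sqrt3-2\sqrt3\,r^2+\Delta(r^4)+O(1),
\]
and so
\[
M(r)=\frac{2\pi r^4}{\sqrt3\,\zeta(4)}-6c_*r^2+\sum_{d\le r}\mu(d)\Delta(r^4/d^4)+O(r).
\]
By \eqref{triangular} and Theorem~\ref{thm:large}(a),
\[
6E_G(X)=\sum_{d\le r}\mu(d)\Delta(r^4/d^4)+O(r).
\]
Since $\sum d^{-4\alpha}$ converges for $\alpha>1/4$, this formula and its M\"obius inverse give the equivalence in Theorem~\ref{thm:small}.

The classical bound $\rms(\Delta;x)\ll x^{1/4}$ (see \cite{nowak1}) gives $\rms(E_G;X)\ll X^{1/12}\log X$. Finally, apply Lemma~\ref{lem:freq} to the ellipse, with $z=0$ and dilation factor $r^2$. After a change of variable it gives \eqref{test} with $j=2$ and $\gamma=1$.

\subsection{Proof of Theorems~\ref{thm:small} and~\ref{thm:main} for $\#G\le4$}

Insert the above formulas for $M(r)$ and Theorem~\ref{thm:large}(a) in \eqref{triangular}. The group $(2,2)$ has three subgroups of order 2, and the group $(2,4)$ has two cyclic subgroups of order 4. We obtain the power sums $P_G$ and all the upper bounds.

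It remains to prove Theorem~\ref{thm:main}(a). Let $H$ properly contain $G$. Our estimates show that $M_H$ differs from a power sum by $O(r^2)$ if $G$ is trivial, by $O(r^{3/2})$ if $\#G=2$, and by $O(r\exp(-c\sqrt{\log r}))$ if $\#G$ is 3 or 4. In every case this is $O(r^\gamma(\log r)^{-2})$, where $\gamma=12\omega(G)$. If $\ord(N_G-p)<\omega(G)$ for some power sum $p$, then by \eqref{triangular} the function $M(r)$ would differ from a power sum by the same amount in mean square. This contradicts Lemma~\ref{lem:lower}.\qed

\begin{thebibliography}{99}

\bibitem{baker} R.~C. Baker, \emph{Primitive lattice points in planar domains}, Acta Arith. \textbf{142} (2010), 267--302.

\bibitem{bi} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{13} (1986), 449--472.

\bibitem{cdv} Y. Colin de Verdi\`ere, \emph{Nombre de points entiers dans une famille homoth\'etique de domaines de $\bR^n$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 559--575.

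\bibitem{ckv} J. Cullinan, M. Kenney and J. Voight, \emph{On a probabilistic local-global principle for torsion on elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 41--90.

\bibitem{hs} R. Harron and A. Snowden, \emph{Counting elliptic curves with prescribed torsion}, J. Reine Angew. Math. \textbf{729} (2017), 151--170; arXiv:1311.4920.

\bibitem{huang} J.-J. Huang, \emph{The density of rational points near hypersurfaces}, Duke Math. J. \textbf{169} (2020), 2045--2077.

\bibitem{huxley} M.~N. Huxley, \emph{Exponential sums and lattice points III}, Proc. London Math. Soc. (3) \textbf{87} (2003), 591--609.

\bibitem{hn} M.~N. Huxley and W.~G. Nowak, \emph{Primitive lattice points in convex planar domains}, Acta Arith. \textbf{76} (1996), 271--283.

\bibitem{kubert} D.~S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.

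\bibitem{mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{mv} H.~L. Montgomery and R.~C. Vaughan, \emph{The distribution of squarefree numbers}, in: Recent Progress in Analytic Number Theory, vol.~1, Academic Press, 1981, 247--256.

\bibitem{nowak1} W.~G. Nowak, \emph{On the average order of the lattice rest of a convex planar domain}, Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 1--4.

\bibitem{nowak2} W.~G. Nowak, \emph{Primitive lattice points in starlike planar sets}, Pacific J. Math. \textbf{179} (1997), 163--178.

\bibitem{qrh} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 30, 2026, \texttt{github.com/openai/math}.

\bibitem{phillips} T. Phillips, \emph{Points of bounded height in images of morphisms of weighted projective stacks}, arXiv:2201.10624.

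\bibitem{ps} C. Pomerance and E.~F. Schaefer, \emph{Elliptic curves with Galois-stable cyclic subgroups of order 4}, Res. Number Theory \textbf{7} (2021); arXiv:2004.14947.

\bibitem{rs} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\bibitem{stein} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{titchmarsh} E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
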